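# Ground state energy of noninteracting fermions in the Anderson model: from random energy levels to the Lifshitz tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limiting distribution of the ground-state energy of $K$ noninteracting fermions in the Anderson model on $N$ sites, in any dimension, for on-site energies with density $p(v)\sim v^\alpha$ near $v=0$. This removes the assumption of independent levels in the work of Schawe, Hartmann, Majumdar and Schehr, which corresponds to zero hopping. Their scaling law survives a hopping $t$ if and only if $Nt^{2(\alpha+1)}\ln N\to0$. When $t$ vanishes more slowly, their scaling functions reappear with $\alpha+1$ multiplied by an integer. For any fixed $t>0$, the limit is the $\alpha=\infty$ member of the family, whatever $p$ and the dimension. To obtain it, we prove that the lowest levels in the Lifshitz tail form a Poisson process of the Gumbel class, with an explicit scale.

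---

Replacing the spectrum of a disordered Hamiltonian by independent and identically distributed (i.i.d.) levels, as in Derrida's Random Energy Model [1], makes many-body questions tractable. Schawe, Hartmann, Majumdar and Schehr [2] used this approximation for $K$ noninteracting fermions, whose ground-state energy is the sum of the $K$ lowest levels,

$$E_0=\varepsilon_1+\dots+\varepsilon_K. \tag{1}$$

They took $N$ i.i.d. nonnegative levels with a density obeying

$$p(v)\sim Bv^\alpha\quad(v\to0),\qquad a\equiv\alpha+1>0. \tag{2}$$

For fixed $K$ and $N\to\infty$, they found that $(BN/a)^{1/a}E_0$ has a universal distribution $F_K^{(\alpha)}$. It is the law of $\sum_{k\le K}\tau_k^{1/a}$, where $\tau_1<\tau_2<\cdots$ is a unit-rate Poisson process on $[0,\infty)$. They also suggested that this result should apply to strongly localised quantum systems.

The natural test is the Anderson model [3] on a cube of $N=L^d$ sites of $\mathbb Z^d$. Its Hamiltonian $\hat h$ has the quadratic form

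$$h[\psi]=tD(\psi)+\sum_xV_x\psi_x^2,\qquad D(\psi)=\sum_{\langle xx'\rangle}(\psi_x-\psi_{x'})^2, \tag{3}$$

where $\psi$ vanishes outside the cube. The $V_x\ge0$ are i.i.d. with density $p$, and we assume nothing about $p$ beyond (2). At $t=0$ this is the model of [2]. For $t>0$ the levels are correlated. The lowest ones lie in the Lifshitz tail [4] and are produced by large regions of small potential.

Poisson statistics is well established at fixed energies in the localised spectrum [5]. Limit laws for extreme levels are known for potentials that are unbounded in the relevant direction [6–8], where each extreme state occupies a bounded number of sites. Biskup and König [7] treated doubly exponential tails and left bounded potentials as a possible extension. At a Lifshitz edge, Germinet and Klopp [9] proved Poisson statistics for the *unfolded* levels in $d=1$, but their condition excludes the Laplacian in $d\ge2$. Unfolded statistics also does not determine the law of the sum (1), which requires the variation of the density of states over one level spacing. We know of no earlier limit law for the lowest level of (2)–(3) in $d\ge2$.

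In this paper, we obtain the law of $E_0$ for every fixed $K$ and every $d$. All limits of random variables are in distribution. Let $\mathcal N(\varepsilon)$ be the integrated density of states per site of the infinite system, and set

$$\varepsilon_*=\inf\{\varepsilon:N\mathcal N(\varepsilon)\ge1\},\qquad\theta_N=\frac{d\ln N}{2\varepsilon_*}.$$

Our main result is that, **for every fixed $t>0$**,

$$\big(\theta_N(\varepsilon_k-\varepsilon_*)\big)_{k\le K}\to(\ln\tau_k)_{k\le K},\qquad\theta_N(E_0-K\varepsilon_*)\to z=\sum_{k=1}^K\ln\tau_k. \tag{4}$$

Since $a(\tau^{1/a}-1)\to\ln\tau$ as $a\to\infty$, we denote the density of $z$ by $F_K^{(\infty)}$. It depends on $K$ only, and

$$\int F_K^{(\infty)}(z)\,e^{-\lambda z}\,dz=\frac{\Gamma(K(1-\lambda))}{\Gamma(K)\,(1-\lambda)^{K-1}},\qquad\lambda<1. \tag{5}$$

This function is known for i.i.d. variables of the Gumbel class [10]. What is new is that it governs the Anderson model.

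The proof also locates $\varepsilon_*$. Let $\mu$ be the lowest Dirichlet eigenvalue of $-\nabla^2$ in the ball of unit volume, and $\phi$ its positive normalised eigenfunction. With $n=(t\mu/\varepsilon)^{d/2}$ and $\Lambda=\ln(t/\varepsilon)$, we show that, as $\varepsilon\to0$,

$$\ln\mathcal N(\varepsilon)=-I(\varepsilon)+o(n),\qquad I(\varepsilon)=an\,(\Lambda+\ln\Lambda+c_0), \tag{6}$$

$$c_0=\ln\frac{ad}2-\frac{\ln[Bt^a\Gamma(a)]}a+\int_{\rm ball}\ln\phi^2 .$$

In particular $\varepsilon_*\sim t\mu\,[2a\ln\ln N/(d\ln N)]^{2/d}$. The leading term of (6) is known [11], and logarithmic corrections were studied by field-theoretic methods in [12]. We need all three terms with a controlled remainder.

Our second result connects (4) to [2] by letting $t$ depend on $N$. Let $\kappa_m$ be the largest adjacency eigenvalue among all sets of $m$ lattice sites, so that $\kappa_1=0$, $\kappa_2=1$ and $\kappa_3=\sqrt2$. Call a set $S$ attaining it *optimal*, and let $\varphi^S$ be its positive normalised eigenvector. Suppose that

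$$Nt^{2a}\ln N\to0\quad(m=1),\qquad\text{or}\qquad N^{-\frac1{ma}}\ll t\ll N^{-\frac1{(m+1)a}}\quad(m\ge2). \tag{7}$$

Then

$$b_mN^{\frac1{ma}}\big[E_0-K(2d-\kappa_m)t\big]\ \text{ has the limit law }F_K^{(ma-1)}, \tag{8}$$

$$b_m^{ma}=\frac{[B\Gamma(a)]^m}{\Gamma(ma+1)}\sum_S\prod_{x\in S}(\varphi_x^S)^{-2a},$$

where the sum runs over optimal sets up to translation. For $m=1$, condition (7) is also necessary for (8). The result of [2] is the case $m=1$, $t=0$.

We start with (8), which shows the mechanism in its simplest form, and then prove (4) and (6) in three steps. Below, $\langle\cdot\rangle$ is the disorder average, $C$ and $c$ are positive constants, and the potential is defined on all of $\mathbb Z^d$. We will twice use Dirichlet's integral over $k$ variables,

$$\int_{\sum q_xV_x\le w}\ \prod_xBV_x^\alpha\,dV_x=\frac{[B\Gamma(a)]^k\,w^{ak}}{\Gamma(ak+1)\prod_xq_x^a}. \tag{9}$$

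***Vanishing hopping.*** By the Perron–Frobenius theorem, $\kappa_m$ is strictly increasing and optimal sets are connected. Put $\delta=N^{-1/(ma)}$ and choose $\rho$ with $\max(t,\delta)\ll\rho\ll N^{-1/((m+1)a)}$. Call a site *deep* if $V_x\le\rho$. Since $N\rho^{(m+1)a}\to0$, with probability tending to one every connected cluster $S$ of deep sites has at most $m$ sites.

Let $h_S=V-t\mathcal A_S$, where $\mathcal A_S$ is the adjacency matrix of $S$. Restricting trial functions to deep sites bounds the ordered levels of $\hat h-2dt$ from above by those of $\bigoplus_Sh_S$. For a lower bound, on each edge from a deep site $x$ to a non-deep site $x'$ we use

$$2t|\psi_x\psi_{x'}|\le\frac{V_{x'}}{4d}\psi_{x'}^2+\frac{4dt^2}{V_{x'}}\psi_x^2 .$$

This gives

$$\hat h-2dt\ge\bigoplus_S(h_S-s_S)\ \oplus\bigoplus_{x'\text{ not deep}}\Big(\frac{V_{x'}}2-2dt\Big),\qquad s_S=4dt^2\sum_{x'\in\partial S}\frac{\mathbf 1(V_{x'}>\rho)}{V_{x'}}, \tag{10}$$

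where $\partial S$ is the outer boundary of $S$. Note that $s_S\le Ct^2/\rho=o(t)$.

We count the levels below $-\kappa_mt+y\delta$, for fixed $y\ge0$. Non-deep sites contribute none, since their levels in (10) exceed $\rho/4$. For $m\ge2$ we have $\delta=o(t)$. Non-optimal clusters and excited cluster states then contribute none either, since they lie at least $ct$ above $-\kappa_mt$. Only the lowest levels $-\kappa_mt+e_S$ of optimal sets remain.

For $m=1$, $e_S=V_x$. For $m\ge2$, $e_S$ is nondecreasing in each $V_x$, and perturbation theory gives $e_S=\sum_x(\varphi_x^S)^2V_x+O(\max_SV_x^2/t)$. Hence $e_S\le w=o(t)$ forces $\max_SV_x=O(w)$. Therefore $\mathrm{Prob}(e_S\le w)$ is asymptotic to (9) with $k=m$ and $q_x=(\varphi^S_x)^2$. The mean number of optimal sets in the lattice with $e_S\le y\delta$ thus tends to $(b_my)^{ma}$.

The shift $s_S$ is independent of $e_S$ and satisfies

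$$\big\langle(s_S/\delta)^{ma}\big\rangle\le CNt^{2ma}\int_\rho^\infty\frac{p(v)}{v^{ma}}\,dv\le\begin{cases}CNt^{2a}\ln N,&m=1,\\ CNt^{(m+1)a},&m\ge2,\end{cases}$$

which vanishes by (7). So the mean number of optimal sets with $y\delta<e_S\le y\delta+s_S$ tends to zero. Moreover, a set with $e_S\le y\delta$ consists of deep sites and is therefore a whole cluster. With probability tending to one, both bounds then count exactly the optimal sets with $e_S\le y\delta$.

We now use the Chen–Stein theorem [13]. For indicators that are each independent of all but their neighbours, it bounds the total variation distance to independent Poisson variables by $C\sum(p_ip_j+p_{ij})$. The sum is over neighbouring pairs, and the joint probability $p_{ij}$ is omitted for $i=j$. Here neighbours are overlapping sets. Two distinct ones cover at least $m+1$ sites, so the bound is $O(1/N+N\delta^{(m+1)a})\to0$. The ordered values of $b_me_S/\delta$ thus converge to $\tau_k^{1/(ma)}$, which proves (8).

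For the necessity when $m=1$, suppose that $t\ge t_0=c(N\ln N)^{-1/(2a)}$ along a subsequence. A given pair of neighbouring sites satisfies $t_0\le V_x\le\sqrt{t_0}$ and $V_xV_{x'}\le t_0^2/2$ with probability of order $t_0^{2a}\ln(1/t_0)$, that is, of order $1/N$. Among $N/3$ disjoint pairs, such a pair exists with probability bounded away from zero.

At $t=t_0$ its matrix $h_S$ has determinant at most $-t_0^2/2$ and top eigenvalue at most $2\sqrt{t_0}$. Its lower eigenvalue decreases with $t$, so $\varepsilon_1-2dt\le-t_0^{3/2}/4$. Trial functions on the even sublattice give $\varepsilon_K-2dt\le O(N^{-1/a})$ in probability. Since $t_0^{3/2}\gg N^{-1/a}$, the variable in (8) escapes to $-\infty$ with nonvanishing probability.

***Fixed hopping: the cost of a low level.*** We set $t=1$, which amounts to replacing $B$ by $Bt^a$. For $\varepsilon\to0$, define

$$R=n^{1/d}=\sqrt{\mu/\varepsilon},\qquad\theta=\frac{ad\,n\Lambda}{2\varepsilon}\sim-I'(\varepsilon),\qquad U(v)=\int_0^vp .$$

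The variables $U_x=U(V_x)$ are uniform on $[0,1]$. Let $Q$ be a cube of side $\ell\gg R$, with $\ln\ell=O(\ln R)$. Write $\lambda_1<\lambda_2$ for the two lowest levels of (3) on $Q$. Set $G(\varepsilon)=\mathrm{Prob}(\lambda_1\le\varepsilon)$, and let $P_\varepsilon$ be the law conditioned on $\lambda_1\le\varepsilon$.

Tile $\mathbb Z^d$ with blocks of side $r=\lfloor R^{1/4}\rfloor$ and keep those that meet $Q$. Call a site *low* if $V_x\le1/R$, that is, if $U_x\le u\equiv U(1/R)$. Call a block *open* if at least half of its sites are low, and let $O$ be the union of the open blocks. We prove three statements:

- **(a)** $\ln G(\varepsilon)=-I+o(n)$.
- **(b)** $\mathrm{Prob}(\lambda_2\le\varepsilon)\le e^{-6I/5}$ for small $\varepsilon$.
- **(c)** With $P_\varepsilon$-probability tending to one, $n/2\le|O|\le9n$, and all but $o(n)$ sites of $O$ have $U_x\le u/2$.

The general strategy, coarse graining followed by the Faber–Krahn inequality, goes back to Donsker and Varadhan [14]. Here we push it to precision $o(n)$.

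For the lower bound in (a), take the normalised trial function $\psi_x\propto\phi(x/R')$, centred in $Q$, with $R'^d=n(1+1/\Lambda)$. Its support has $k=n(1+1/\Lambda+O(1/R))$ sites. Riemann sums give $D(\psi)=\mu R'^{-2}(1+O(1/R))$, so that

$$w\equiv\varepsilon-D(\psi)\sim\frac{2\varepsilon}{d\Lambda}.$$

Fix $\eta>0$ and put $q_x=\psi_x^2+\eta/n$ on the support. The event $\sum q_xV_x\le w$ implies $\lambda_1\le\varepsilon$.

Under the normalised weight in (9), each $q_xV_x/w$ has the beta law with parameters $a$ and $a(k-1)+1$. It exceeds $R/n$ with probability at most $e^{-cR}$. So all but a vanishing fraction of the weight has $\max V_x\le wR/\eta\to0$, where (2) applies. The probability of the event is therefore at least $e^{-o(n)}$ times (9). By Stirling's formula,

$$-\ln G\le ak\Big[\ln\frac aw-1-\frac{\ln[B\Gamma(a)]}a+\int_{\rm ball}\ln(\phi^2+\eta)\Big]+o(n).$$

Inserting $k$ and $w$ and letting $\eta\to0$ gives $-\ln G\le I+o(n)$.

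We turn to the upper bound. There are only $e^{o(n)}$ unions of blocks of volume $O(n)$. A given union of volume $\eta n$ is entirely open with probability at most

$$(2\sqrt u)^{\eta n}=e^{-(\eta/4-o(1))I}. \tag{11}$$

Hence $|O|\le9n$ except with probability $e^{-2I}$, and we assume this from now on.

Call $\psi$ *admissible* if it is nonnegative, normalised, supported in $Q$, and $h[\psi]\le\varepsilon$. Let $\bar\psi$ be its block average, and put $\tilde V_x=\min(V_x,1/R)$. The Poincaré inequality in each block gives $\|\psi-\bar\psi\|\le Cr\sqrt\varepsilon\le CR^{-3/4}$. The triangle inequality then gives

$$\sum_x\tilde V_x\bar\psi_x^2\le\varepsilon-D(\psi)+CR^{-9/4}. \tag{12}$$

On a block that is not open, $\tilde V$ has average at least $1/(2R)$. By (12), these blocks carry at most $C/R$ of $\|\bar\psi\|^2$.

Define $g$ to be zero outside $O$. On $O$, let it be $\bar\psi$ rounded down to a multiple of $1/(R\sqrt n)$. With $s_0=R^{-1/4}$, we have $\|g-\psi\|\le Cs_0^2$, and $g$ belongs to a deterministic family of $e^{o(n)}$ functions. We call $\{x:\sqrt n\,g_x>s_0\}$ the *core* of $g$, and we set

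$$\sigma(s)=\frac1n\#\{x:\sqrt n\,g_x>s\},\qquad\beta=\big(\varepsilon/D(\psi)\big)^{d/2}\ge1 .$$

Let $\tilde\psi$ be the multilinear interpolation of $\psi$, and put $f(X)=\sqrt n\,\tilde\psi(RX)$. Jensen's inequality in each lattice cell gives $\int|\nabla f|^2\le R^2D(\psi)=\mu\beta^{-2/d}$. Also, $f$ is within $Cs_0^2$ in $L^2$ of the step function $\sqrt n\,g_{\lfloor RX\rfloor}$, whose support has volume at most 9. For $s\ge s_0$ it follows that

$$\mathrm{vol}\{f>2s\}\le\sigma(s)+Cs_0^2,\qquad\|(f-2s)_+\|\ge1-Cs .$$

The Faber–Krahn inequality states that $\int|\nabla\Phi|^2\ge\mu\,\mathrm{vol}\{\Phi\ne0\}^{-2/d}\int\Phi^2$ for $\Phi\in H^1(\mathbb R^d)$. Applied to $(f-2s)_+$, it yields

$$\sigma(s)\ge\beta(1-Cs),\qquad s\ge s_0. \tag{13}$$

In particular $\beta\le10$, and the core has at least $(1-o(1))n$ sites.

Next let $\Psi(\omega)=-\ln\langle e^{-\omega\tilde V_x}\rangle$ and

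$$Y(g)=\sum_{x\in\rm core}\big[\Psi(\theta g_x^2)-\theta\tilde V_xg_x^2\big].$$

For each deterministic $g$ we have $\langle e^{Y(g)}\rangle=1$. On the core, $\omega=\theta g_x^2\ge R^{3/2}$, so (2) gives

$$e^{-\Psi(\omega)}\le\langle e^{-\omega V_x}\rangle+e^{-\omega/R}=(1+o(1))\,B\Gamma(a)\,\omega^{-a}.$$

Put $c_1=c_0-\int\ln\phi^2$ and $A=\Lambda+\ln\Lambda+c_1+2\ln s_0\sim3\Lambda/4$. Summing over the core,

$$\frac1{an}\sum_{\rm core}\Psi(\theta g_x^2)\ge A\,\sigma(s_0)+2\int_{s_0}^\infty\sigma(s)\frac{ds}s-o(1).$$

By (12) and the inequality $1-\beta^{-2/d}\le2(\beta-1)/d$, we also have $\theta\sum\tilde V_xg_x^2\le an\Lambda(\beta-1)+o(n)$. Together these give $Y(g)/(an)\ge\Lambda+\ln\Lambda+c_1+T-o(1)$, where

$$T=(\beta-1)(\ln\Lambda+c_1)+A\,[\sigma(s_0)-\beta]+2\int_{s_0}^\infty\big[\sigma(s)-\beta\,\mathbf 1(s<1)\big]\frac{ds}s .$$

We claim that $\liminf T\ge\int\ln\phi^2$ along any sequence of admissible functions with $\varepsilon\to0$. The first term of $T$ is nonnegative. By (13), the second is at least $-o(1)$, and the integrand of the third is at least $-C\,\mathbf 1(s<1)$. It suffices to consider sequences on which $T$ is bounded above, and then $\beta\to1$ and $\sigma(s_0)\to1$.

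The function $(f-2s_0)_+$ then has norm tending to 1, support of volume at most $1+o(1)$, and Dirichlet integral at most $\mu$. Symmetric decreasing rearrangement preserves the volumes of level sets and does not increase the Dirichlet integral [15]. By Rellich compactness, the rearranged functions have $L^2$ limit points. Each is a nonnegative normalised minimiser in the ball of unit volume, and so equals $\phi$. Thus $\sigma(s)\to\mathrm{vol}\{\phi>s\}$ for every $s>0$. Fatou's lemma proves the claim, because

$$2\int_0^\infty\big[\mathrm{vol}\{\phi>s\}-\mathbf 1(s<1)\big]\frac{ds}s=\int_{\rm ball}\ln\phi^2 .$$

Every admissible $\psi$ therefore produces a $g$ with $Y(g)\ge I-o(n)$, uniformly in $\psi$ and $V$. Markov's inequality and a union bound over $g$ give $G\le e^{-I+o(n)}$. This completes the proof of (a).

The variable $Y(g)$ is independent of the blocks outside the core of $g$. Including those blocks in the union bound and using (11), we obtain, for fixed $0<\eta\le1$,

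$$\mathrm{Prob}\big(\text{some admissible }\psi\text{ has }|O\setminus{\rm core}|\ge\eta n\big)\le e^{-(1+\eta/4-o(1))I}. \tag{14}$$

If $\lambda_2\le\varepsilon$, the second eigenfunction changes sign. Its positive and negative parts are both admissible after normalisation, because the off-diagonal entries of $\hat h$ are nonpositive. They have disjoint supports, so the bound $\|g-\psi\|\le Cs_0^2$ shows that their cores share at most $Cs_0^2n$ sites. Thus (14) applies with any $\eta<1$, which proves (b).

Finally, (14) and (a) show that under $P_\varepsilon$, with probability tending to one, only $o(n)$ sites of $O$ lie outside the core of the lowest eigenfunction. A core site with $U_x>u/2$ contributes at least $cs_0^2/(Rn)$ to the sum in (12), so there are at most $CnR^{-1/2}$ such sites. This proves (c).

***Fixed hopping: the scale of one level spacing.*** The error in (a) is far too large to give a limit law directly. We now upgrade it to

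$$\frac{G(\varepsilon+y/\theta)}{G(\varepsilon)}\to e^y\qquad\text{for every fixed }y. \tag{15}$$

In [7], the analogous step is done by shifting the potential on the relevant region. A hard edge calls for a dilation instead, and the number of sites involved diverges.

Let $Z$ be the set of low sites in $O$, and let $\psi$ be the lowest normalised eigenfunction on $Q$. Define

$$\Theta=\frac\theta{a|Z|}\sum_{x\in Z}V_x\psi_x^2 .$$

We first show an equipartition property: $\Theta\to1$ in $P_\varepsilon$-probability.

By (c), we may restrict to $n/4\le|Z|\le9n$. We may also assume that $Z$ is one of $e^{o(n)}$ deterministic sets, since it is obtained from $O$ by removing $o(n)$ sites. Fix such a set and a small constant $s$, and apply the map $U_x\mapsto e^sU_x$ for all $x\in Z$. This map multiplies probabilities by exactly $e^{s|Z|}$. Since $vp(v)/U(v)\to a$, it multiplies each of these $V_x$ by $e^{s/a}(1+o(1))$. Using $\psi$ as a trial function, the new lowest level is at most

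$$\lambda_1+\big(e^{s/a}-1+o(1)\big)\,a|Z|\,\Theta/\theta .$$

On the other hand, (a) and $-I'\sim\theta$ give $G(\varepsilon+y/\theta)=G(\varepsilon)e^{y+o(n)}$ for $|y|\le Cn$. Comparing the probability of the image with this value, we find

$$P_\varepsilon\big(Z\text{ is the given set},\ \Theta\le1-\eta\big)\le\exp\Big\{|Z|\big[a(1-\eta)(e^{s/a}-1)-s\big]+o(n)\Big\}.$$

For small $s>0$ the right-hand side is at most $e^{-cn}$. The event $\Theta\ge1+\eta$ obeys the same bound with $1+\eta$ in place of $1-\eta$ and a small $s<0$. Summing over the $e^{o(n)}$ sets proves equipartition.

Now condition on the set of low sites, on all potentials outside $Z$, and on the ratios of the $U_x$ within $Z$. One variable remains:

$$\xi=|Z|\ln\big(\max_{x\in Z}U_x/u\big).$$

It has the exact density $e^\xi$ on $(-\infty,0]$. The level $\lambda_1(\xi)$ is continuous and nondecreasing. Let $\xi_*$ be the largest $\xi\le0$ with $\lambda_1(\xi)\le\varepsilon$. Under $P_\varepsilon$, the distance $\zeta=\xi_*-\xi$ is exactly a unit exponential variable, independent of the conditioning data.

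We must check that $\xi_*<0$ with high probability. Under $P_\varepsilon$, given the set of low sites and all other potentials, each $U_x$ with $x\in Z$ has a nonincreasing density on $[0,u]$. This holds because lowering $V_x$ preserves the event $\lambda_1\le\varepsilon$. So the conditional probability of $U_x>(1-1/|Z|)u$ is at most $2/|Z|$ times that of $U_x>u/2$.

Summing over $x\in Z$, we see that $P_\varepsilon(\xi>-1)$ is at most $o(1)$ plus twice the mean fraction of sites of $Z$ with $U_x>u/2$. This vanishes by (c). Since $P_\varepsilon(\xi>-1)\ge(1-e^{-1})P_\varepsilon(\xi_*=0)$, we conclude that $\xi_*<0$, and hence $\lambda_1(\xi_*)=\varepsilon$, with probability tending to one.

Take $\xi'<\xi''\le0$ at bounded distance. Between them, each $V_x$ with $x\in Z$ changes by the factor $1+(1+o(1))(\xi''-\xi')/(a|Z|)$. Using each of the two eigenfunctions as a trial function for the other Hamiltonian gives

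$$(1-o(1))\,\Theta(\xi'')\le\theta\,\frac{\lambda_1(\xi'')-\lambda_1(\xi')}{\xi''-\xi'}\le(1+o(1))\,\Theta(\xi'). \tag{16}$$

The upper bound, applied to $(\xi,\xi_*)$, gives $\theta(\varepsilon-\lambda_1)\le(1+o(1))\zeta$ in probability.

For the reverse bound, take $\xi''=\xi_*-\eta\zeta$ with $0<\eta<1$. Its conditional density is at most $1/\eta$ times that of $\xi$, so $\Theta(\xi'')\to1$ in probability as well. The lower bound in (16), applied to $(\xi,\xi'')$, gives $\theta(\varepsilon-\lambda_1)\ge(1-\eta-o(1))\zeta$.

Hence $\theta(\varepsilon-\lambda_1)$ converges under $P_\varepsilon$ to a unit exponential variable. This is (15) for $y\le0$, and the convergence is locally uniform by monotonicity. Applying it at the energy $\varepsilon+y/\theta$, where $\theta$ has changed by a factor $1+o(1)$, gives the case $y>0$.

***Fixed hopping: the full lattice.*** It remains to compare the lattice with independent cubes, a reduction also used in [7,9]. The spacing $1/\theta$ is only logarithmically small in $N$, so an elementary comparison is enough.

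Take $\ell=\lfloor\ln^3N\rfloor$ and $\ell_0=\lfloor\ln^2N\rfloor$, and consider energies of order $(\ln\ln N/\ln N)^{2/d}$. The estimates above then apply to cubes of side $\ell$, and $\theta=O(\ln^3N)=o(\ell_0^2)$. Let $\nu_\ell(\varepsilon)$ be the mean number of levels at most $\varepsilon$ in such a cube. By (a) and (b),

$$G\le\nu_\ell\le G+\ell^de^{-6I/5}=(1+o(1))\,G .$$

Pack the lattice with cubes of side $\ell$ separated by single layers of sites. Choose a partition of unity $\sum_j\chi_j^2=1$ whose members are supported in small cubes of side $\ell_0$, have bounded overlap, and have gradients $O(1/\ell_0)$. For each large cube, merge all members whose small cube lies inside it, by taking the square root of the sum of their squares. Call the remaining small cubes *seams*. The localisation identity [16] reads

$$\sum_jh[\chi_j\psi]=h[\psi]+\sum_{\langle xx'\rangle}\psi_x\psi_{x'}\sum_j\big(\chi_j(x)-\chi_j(x')\big)^2,$$

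and its last term is at most $C\|\psi\|^2/\ell_0^2$.

Let $\mathcal M$, $\mathcal M_{\rm cubes}$ and $\mathcal M_{\rm seams}$ count the levels up to a given energy in the lattice, the large cubes and the seams. The min–max principle gives

$$\mathcal M_{\rm cubes}(\varepsilon)\le\mathcal M(\varepsilon)\le\mathcal M_{\rm cubes}(\varepsilon')+\mathcal M_{\rm seams}(\varepsilon'),\qquad\varepsilon'=\varepsilon+C/\ell_0^2. \tag{17}$$

Packing a large cube with small ones shows in the same way that $\nu_{\ell_0}\le C(\ell_0/\ell)^d\nu_\ell$. There are at most $C(L/\ell_0)^d(\ell_0/\ell+\ell/L)$ seams, so

$$\langle\mathcal M_{\rm seams}\rangle\le C\Big(\frac{\ell_0}\ell+\frac\ell L\Big)\Big(\frac L\ell\Big)^d\nu_\ell. \tag{18}$$

Inequalities (17) and (18) hold for any $L\ge\ell$. First average them and let $L\to\infty$ with $\ell$ and $\ell_0$ fixed. Since $G(\varepsilon')\sim G(\varepsilon)$ by (15), we obtain $\mathcal N(\varepsilon)\sim\ell^{-d}G(\varepsilon)$. Together with (a), this proves (6). It follows that $I(\varepsilon_*)\sim\ln N$, so $\varepsilon_*$ is of the order assumed and $\theta(\varepsilon_*)\sim\theta_N$. Then (15) gives

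$$N\ell^{-d}\,G(\varepsilon_*+y/\theta_N)\to e^y .$$

Now return to $L^d=N$. There are $(1+o(1))N/\ell^d$ large cubes, and their lowest levels are i.i.d. After rescaling, these levels converge on every half-line $(-\infty,y]$ to the Poisson process of intensity $e^y\,dy$, whose points are the $\ln\tau_k$.

By (b), the probability that some cube has a second level in this range is at most $Ne^{-6I/5}\to0$. By (18), the probability that some seam has a level there also vanishes. Finally, $\theta_N(\varepsilon'-\varepsilon)\to0$. The bounds (17) therefore prove (4).

***Special cases.*** Given $\tau_K$, the ratios $\tau_k/\tau_K$ with $k<K$ are ordered uniform variables. So $z$ is $K\ln\tau_K$ minus an independent sum of $K-1$ unit exponential variables. This gives (5), the Gumbel law $F_1^{(\infty)}(z)=e^{z-e^z}$, and, for $K\ge2$,

$$F_K^{(\infty)}(z)=\frac{e^z}{(K-1)!\,(K-2)!}\int_{z/K}^\infty(Ky-z)^{K-2}\,e^{-e^y}\,dy .$$

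The tails of this scaling function are

$$F_K^{(\infty)}(z)\sim\begin{cases}\dfrac{|z|^{K-1}e^z}{K!\,(K-1)!},&z\to-\infty,\\[2ex]\dfrac{K^{K-2}}{(K-1)!}\,\exp\big(z/K-e^{z/K}\big),&z\to+\infty.\end{cases}$$

As an example, take the standard Anderson model, with $V_x$ uniform on $[0,1]$, and let $t=N^{-\gamma}$.

| Hopping exponent | Lowest states | Scale of the fluctuations of $E_0$ | Limit law |
|---|---|---|---|
| $\gamma>1/2$ | single sites | $N^{-1}$ | $F_K^{(0)}$ |
| $1/3<\gamma<1/2$ | pairs of sites | $(2dN)^{-1/2}$ | $F_K^{(1)}$ |
| $\frac1{m+1}<\gamma<\frac1m$ | optimal sets of $m$ sites | $N^{-1/m}$ | $F_K^{(m-1)}$ |
| $\gamma=0$ | regions of order $\ln N/\ln\ln N$ sites | $(\ln\ln N)^{2/d}(\ln N)^{-1-2/d}$ | $F_K^{(\infty)}$ |

***Conclusion.*** We have derived the limit law of the fermionic ground-state energy for the Anderson Hamiltonian itself, in every dimension and under the same hypothesis on $p$ as in [2]. The lowest levels do become independent, as the random energy picture assumes. Their effective exponent, however, counts the sites that must be small at the same time. It is $\alpha$ only below a sharp hopping threshold, it rises through the values $m(\alpha+1)-1$, and it is infinite at any fixed hopping, however strong the disorder. For $K=1$, eq. (4) gives the Gumbel law of the lowest eigenvalue at a Lifshitz edge.

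We have not treated the borders between the windows (7), a hopping that vanishes more slowly than every power of $N$, or a number of fermions that grows with $N$. The proof also gives no rate of convergence in (4). It relies on the continuous density (2), and it does not cover potentials with an atom at the edge, such as Bernoulli disorder.
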